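\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Ar}{\mathring{A}}
\newcommand{\zb}{\bar{z}}
\newcommand{\Hv}{\vec{H}}
\newcommand{\Lr}{\vec{L}}
\newcommand{\ov}{\vec{\omega}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\bf Step #1:} {\bf #2}\par\nopagebreak\noindent}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}{Lemma}[section]
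\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\title{Convergence across concentration points for Willmore immersions with arbitrary bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Willmore disks with bounded energy and a non-constant limit subconverge real-analytically across all their concentration points, once they are lifted to the light cone by a canonical weight. Nothing is assumed on the bubbles or on the codimension. The immersions themselves converge smoothly if and only if every bubble is minimal. The proof expresses the lift as a fixed Hermitian form of a holomorphic curve in a Hilbert space. It also gives interior estimates which require neither smallness nor any control of the curvature.
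\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with sequences of Willmore surfaces near the points where their curvature concentrates. For an immersion $\Phi$ of a surface $\Sigma$ into $\R^n$, $n\ge3$, we write $g$ for the induced metric, $K$ for its curvature, $A$ for the second fundamental form, $\Hv=\frac12\mathrm{Tr}_gA$ for the mean curvature and $\Ar=A-\Hv g$. The Willmore energy and the total curvature are
$$W(\Phi)=\int_\Sigma|\Hv|^2\dv_g,\qquad E(\Phi)=\int_\Sigma|A|^2\dv_g .$$
An immersion is Willmore if it is critical for $W$ under compactly supported variations, a condition which M\"obius transformations preserve. We mostly consider conformal immersions of the unit disk $\D$, for which $g=e^{2\lambda}|dz|^2$. They are taken smooth, which is no restriction by \cite{Riv}.

The compactness theory rests on the $\varepsilon$-regularity theorems of E. Kuwert and R. Sch\"atzle \cite{KS} and of T. Rivi\`ere \cite{Riv}. We use the following version, which combines theorem I.5 of \cite{Riv} with F. H\'elein's control of the conformal factor \cite{HelBook}. See section 1.5 of \cite{LR} for both statements in any codimension, and theorem 1.1 of \cite{Mar1} for the present formulation when $n=3$.

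\begin{theo}\label{eps}
There is $\varepsilon_0=\varepsilon_0(n)>0$ such that every conformal Willmore immersion $\Phi:\D\to\R^n$ with $E(\Phi)\le\varepsilon_0$ and $\|\nabla\lambda\|_{L^{2,\infty}(\D)}\le M$ satisfies
$$\|e^{-\lambda}\nabla^j\Phi\|_{L^\infty(\D_{1/2})}\le C(n,M,j)\qquad\text{for all } j\ge1 .$$
\end{theo}

This yields smooth convergence outside a finite set, at whose points trees of bubbles form. Y. Bernard and T. Rivi\`ere \cite{BR} showed that the bubbles account for all the concentrated energy. N. Marque discovered that some convergence can survive \emph{at} a concentration point (theorem 1.3 of \cite{Mar1}).

\begin{theo}\label{marque}
Let $\Phi_k:\D\to\R^3$ be conformal Willmore immersions with $E(\Phi_k)$ and $\|\nabla\lambda_k\|_{L^{2,\infty}}$ bounded, converging in $C^\infty_\loc(\D\setminus\{0\})$ to a branched Willmore immersion. Suppose that, for some $\varepsilon_k\to0$ and $c_k>0$, the maps $(\Phi_k(\varepsilon_k\,\cdot)-\Phi_k(0))/c_k$ converge in $C^\infty_\loc(\C)$ to a minimal immersion, and that the total curvature of $\D_{1/R}\setminus\D_{R\varepsilon_k}$ tends to $0$ as $k\to\infty$ and then $R\to\infty$. Then $\Phi_k$ converges in $C^{2,\alpha}_\loc(\D)$ for all $\alpha<1$.
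\end{theo}

He later improved the regularity of the convergence, still for one minimal bubble in $\R^3$ (to $C^{3,\alpha}$ in theorem 5.2 of the arXiv version of \cite{Mar2}). The regularity of the limit at its branch points is studied in \cite{Mar2} and by A. Michelat and T. Rivi\`ere in \cite{MR2}.

We remove every assumption on the bubbles. The conclusion then has to be reformulated, since even bounded sequences may fail to converge uniformly (example \ref{expoles}). Our model is a sequence of rational functions of bounded degree: the functions may bubble, but their numerators and denominators subconverge. Willmore immersions turn out to have a denominator too.

\begin{de}
A \emph{weight} of a conformal immersion $\Phi:\D\to\R^n$ is a smooth function $\tau>0$ such that
$$\Delta\log\tau=|\Hv|^2e^{2\lambda}.$$
The associated \emph{lift} is $\hat\Phi=\tau\,(1,\Phi,|\Phi|^2)$. When $W(\Phi)<\infty$, the \emph{Green weight} is given by
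\begin{equation}\label{green}
\log\tau(z)=\frac1{2\pi}\int_\D\log\Big|\frac{z-w}{1-\bar wz}\Big|\,|\Hv|^2\dv_g(w).
\end{equation}
\end{de}

The lift lies in the light cone $\{x_0x_{n+1}=x_1^2+\dots+x_n^2\}$. We say that a map $f$ on $\D$ has a \emph{complexification} if $f(z)=f^\C(z,\zb)$ with $f^\C$ holomorphic on $\D\times\D$. The map $f^\C$ is then unique, and we set
$$\|f\|_{\omega,r}=\sup_{\D_r\times\D_r}|f^\C| .$$
Convergence in $C^\omega(\D)$ means convergence for all these norms, $r<1$. It implies convergence in $C^\infty_\loc(\D)$. Finally, a \emph{bubble} of a sequence $\Phi_k$ at $p\in\D$ is any map $\Psi:\C\to\R^n$ which is the almost everywhere limit of a subsequence of $(\Phi_k(z_k+r_k\,\cdot)-a_k)/c_k$, where $z_k\to p$, $r_k\to0$, $a_k\in\R^n$ and $c_k>0$. Here is our main result.

\begin{theo}\label{main}
Let $\Phi_k:\D\to\R^n$ be conformal Willmore immersions, with Green weights $\tau_k$. Assume that
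\begin{enumerate}
\item $W(\Phi_k)\le M$,
\item $\Phi_k\rightharpoonup\Phi_\infty$ weakly in $W^{1,2}_\loc(\D\setminus\{0\})$, and $\Phi_\infty$ is not constant.
\end{enumerate}
Then there is a real-analytic function $\tau_\infty\ge0$, with at most $M/4\pi$ zeros, such that along a subsequence
$$\tau_k\,(1,\Phi_k,|\Phi_k|^2)\longrightarrow\tau_\infty\,(1,\Phi_\infty,|\Phi_\infty|^2)\qquad\text{in }C^\omega(\D).$$
Let $p\in\D$ and let $2m_p$ be the vanishing order of $\tau_\infty$ at $p$. Along the same subsequence:
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{r\to0}\lim_{k\to\infty}\int_{B_r(p)}|\Hv_k|^2\dv_{g_k}=4\pi m_p$.
\item[(b)] Every bubble at $p$ is a rational map of $(z,\zb)$, with a denominator of degree at most $2m_p$.
\item[(c)] The following are equivalent: $m_p=0$; the $\Phi_k$ converge smoothly near $p$; every bubble at $p$ is minimal, i.e.\ harmonic. In that case the complexifications of the $\Phi_k$ converge uniformly near $(p,\bar p)$.
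\end{enumerate}
\end{theo}

In theorem \ref{marque} neither the bubble nor the neck carries Willmore energy. Hence $m_0=0$ for every subsequence, and the convergence is analytic. The same holds for any tree of minimal bubbles in any codimension, and by (c) for no other kind of bubbling. The convergence of the lifts, on the other hand, holds whatever the bubbles are. Every value of $m_p$ occurs (example \ref{expoles}), and the limit must be assumed non-constant (example \ref{excone}). In low codimension, (a) and (b) should be compared with the classification of bubbles in \cite{MR1,BLM}, which we do not use.

For closed surfaces no normalization by M\"obius transformations is needed.

\begin{cor}\label{closed}
Let $\Sigma$ be a closed connected oriented surface, with metrics $h_k$ converging smoothly to a metric $h$. Let $\Phi_k:(\Sigma,h_k)\to\R^n$ be conformal Willmore immersions with $W(\Phi_k)\le M$. Define $\tau_k>0$ by
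$$\Big(\Delta_{h_k}\log\tau_k+\frac{W(\Phi_k)}{\mathrm{vol}_{h_k}(\Sigma)}\Big)\dv_{h_k}=|\Hv_k|^2\dv_{g_k},\qquad \max_\Sigma\tau_k(1+|\Phi_k|^2)=1 .$$
Then a subsequence of $\tau_k(1,\Phi_k,|\Phi_k|^2)$ converges in $C^\infty(\Sigma)$, to a map with at most $M/4\pi$ zeros.
\end{cor}

Theorem \ref{marque} comes from an $\varepsilon$-regularity result (theorem 1.4 of \cite{Mar1}), which bounds $|\Hv|e^\lambda$ in $L^\infty$ and $\nabla\Phi$ in $W^{2,p}$ when $W(\Phi)$ is small. There both the threshold and the constants depend on a bound
\begin{equation}\label{HM}
E(\Phi)+\|\nabla\lambda\|_{L^{2,\infty}(\D)}\le M ,
\end{equation}
and the constants also depend on the scale at which the curvature concentrates. The weight lets us dispense with smallness and with this scale.

\begin{theo}\label{analytic}
Let $\Phi:\D\to\R^n$ be a conformal Willmore immersion satisfying \eqref{HM}, let $\tau$ be any weight and let $r<1$. Each of the three maps $f=\tau$, $f=\hat\Phi$, $f=\tau^2\nabla\Phi$ has a complexification, and
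\begin{equation}\label{est1}
\|f\|_{\omega,r}\le C\|f\|_{L^\infty(\D)} .
\end{equation}
Moreover
\begin{equation}\label{est2}
\big\|\tau|\Hv|e^\lambda\big\|_{L^\infty(\D_r)}\le C\,\|\tau\|_{L^\infty(\D)}\,W(\Phi)^{1/2}.
\end{equation}
The constant $C$ depends only on $n$, $M$ and $r$.
\end{theo}

For the derivatives of $\Phi$ one can even drop \eqref{HM}.

\begin{theo}\label{universal}
Let $\Phi:\D\to\R^n$ be any conformal Willmore immersion, $\tau$ any weight, $r<1$ and $j\ge1$. Then
\begin{equation}\label{est3}
\|\tau^2\nabla\Phi\|_{C^j(\D_r)}\le C(n,j,r)\,\|\tau\|_{L^1(\D)}\|\tau\nabla\Phi\|_{L^1(\D)} .
\end{equation}
If $W(\Phi)\le4\pi-\delta$ with $\delta>0$, then
\begin{equation}\label{est4}
\|\nabla\Phi\|_{C^j(\D_r)}\le C(n,j,r,\delta)\,\|\nabla\Phi\|_{L^1(\D)} .
\end{equation}
\end{theo}

The exponent of $\tau^2\nabla\Phi$ and the threshold $4\pi$ are optimal (example \ref{exsphere}). In \eqref{est2} the dependence on $M$ cannot be removed, however small $W(\Phi)$ is (example \ref{exbessel}).

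The proof starts from Rivi\`ere's conservation law \cite{Riv}. The vector field $\Lr$ which it provides combines with $\Hv$ and $\nabla\Phi$ into a matrix $P$ solving
$$P_{\zb}=[P,\bar P].$$
This is the harmonic map equation in the M\"obius group. From it we build a holomorphic curve $\Xi$ in a Hilbert space such that $\hat\Phi=Q(\Xi,\Xi)$, where $Q$ is bounded and independent of $\Phi$. Theorem \ref{eps} bounds $\Xi$ on one circle, and the maximum principle carries the bound inside. There is thus no neck analysis.

Several ingredients come from integrable systems. The associated family of a harmonic map and its description as a holomorphic curve in a Grassmannian are those of K. Uhlenbeck \cite{Uhl} and G. Segal \cite{Seg}. The weight plays the role of a tau function, and its expression through free fermions follows \cite{DJKM,SW,PS}. Loop groups were applied to Willmore surfaces by F. H\'elein \cite{Hel}, see also \cite{DW}. The construction of $P$ is akin to the one-step B\"acklund transform of \cite{BFLPP} and to the harmonic maps into pairs of points of \cite{Hel,Ma}. We prove everything we need from this theory.

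Section \ref{sec2} collects the properties of weights and derives the equation for $P$. Section \ref{sec3} constructs $\Xi$. Theorems \ref{analytic} and \ref{universal} are proved in section \ref{sec4}, and theorem \ref{main} and corollary \ref{closed} in section \ref{sec5}. The appendix contains the basic computations and the examples.

\section{First results on Willmore immersions}\label{sec2}

\subsection{Weights and subharmonic functions}

Let $\tau$ be a weight of a conformal immersion $\Phi$, and let $\Phi^\perp$ be the normal part of $\Phi$. From $-\Delta\lambda=Ke^{2\lambda}$, $|A|^2=4|\Hv|^2-2K$ and $\Delta_g|\Phi|^2=4+4\Hv\cdot\Phi$ we get
\begin{align}
\Delta\log(\tau e^\lambda)&=\tfrac12|\Ar|^2e^{2\lambda},\qquad\Delta\log|\tau^2\nabla\Phi|^2=|A|^2e^{2\lambda},\label{sub1}\\
\Delta\log\big(\tau(1+|\Phi|^2)\big)&=\Big(\Big|\Hv+\frac{2\Phi^\perp}{1+|\Phi|^2}\Big|^2+\frac4{(1+|\Phi|^2)^2}\Big)e^{2\lambda}.\label{sub2}
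\end{align}
So $\tau$, $\tau e^\lambda$ and $\tau(1+|\Phi|^2)$ have subharmonic logarithms, and are themselves subharmonic. The Green weight satisfies
\begin{equation}\label{greenbound}
\tau\le1,\qquad\|\log\tau\|_{L^1(\D)}\le\tfrac14W(\Phi).
\end{equation}
A weight of $\Phi$ remains a weight when $\Phi$ is composed with a similarity of $\R^n$, and $\tau(a+s\,\cdot)$ is a weight of $\Phi(a+s\,\cdot)$. We will rescale disks without comment. Since $|\Ar|^2e^{2\lambda}$ is M\"obius invariant, \eqref{sub1} also shows that $\tau|\Phi|^2$ is a weight of $\Phi/|\Phi|^2$. Hence M\"obius transformations act linearly on lifts.

\begin{lem}\label{doubling}
Let $r,r_1\in(0,1)$. Suppose that
$$\sup_\D\tau\le\Lambda\sup_{\D_{r_1}}\tau,\qquad\sup_\D\tau e^\lambda\le\Lambda\sup_{\D_{r_1}}\tau e^\lambda .$$
Then $E(\Phi|_{\D_r})+\|\nabla\lambda\|_{L^{2,\infty}(\D_r)}\le C(\Lambda,r,r_1)$.
\end{lem}

\begin{proof}
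Let $s\le0$ be smooth and subharmonic on $\D$, with $s(a)\ge-\log\Lambda$ at some point $|a|\le r_1$. Composing with an automorphism of $\D$ which sends $0$ to $a$, the mean value inequality bounds $\|s\|_{L^1(\D)}$. Testing against a cutoff then bounds $\Delta s\ge0$ in $L^1_\loc$. Locally $s$ is the sum of the logarithmic potential of a bounded measure and of a harmonic function bounded in $L^1$. Therefore
\begin{equation}\label{pot}
\|s\|_{L^1(\D)}+\|\Delta s\|_{L^1(\D_r)}+\|\nabla s\|_{L^{2,\infty}(\D_r)}\le C(\Lambda,r,r_1).
\end{equation}
Apply this to $s_1=\log\tau$ and $s_2=\log(\tau e^\lambda)$, minus their suprema. We conclude with $\lambda=s_2-s_1$ and $|A|^2e^{2\lambda}=2\Delta(s_1+s_2)$.
\end{proof}

The lower bounds required by lemma \ref{doubling} will come from the next observation.

\begin{lem}\label{lower}
Let $\sigma>0$ and $\varphi\ge0$ be continuous on a disk $B\subset\D$. If $\|\log\sigma\|_{L^1(B)}\le\Lambda$, $\|\varphi\|_{L^2(B)}\le\Lambda$ and $\int_B\varphi\ge1/\Lambda$, then $\sup_B\sigma\varphi\ge c(\Lambda)>0$.
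\end{lem}

\begin{proof}
The set $\{\log\sigma<-4\Lambda^5\}$ has measure at most $1/(4\Lambda^4)$, so the integral of $\varphi$ over it is at most $1/(2\Lambda)$. Hence $\int_B\sigma\varphi\ge e^{-4\Lambda^5}/(2\Lambda)$.
\end{proof}

\begin{lem}\label{zeros}
Let $f_k>0$ be smooth functions on $\D$ with $\Delta\log f_k\ge0$, converging locally uniformly to a real-analytic function $f\not\equiv0$. Then $\Delta\log f_k\rightharpoonup\Delta\log f$ as Radon measures. The mass of $\Delta\log f$ at a point $p$ is $2\pi\,\mathrm{ord}_pf$, which is a multiple of $4\pi$. In particular the zeros of $f$ are isolated.
\end{lem}

\begin{proof}
By \eqref{pot} on smaller disks, $\log f_k$ is bounded in $W^{1,1}_\loc$. It thus converges in $L^1_\loc$ to the subharmonic function $\log f$. The Riesz mass of a subharmonic function $s$ at $p$ equals $2\pi\lim_{r\to0}(\max_{\partial B_r(p)}s)/\log r$ (see section 3.7 of \cite{Ran}). For $s=\log f$ this limit is $\mathrm{ord}_pf$, which is even because $f\ge0$.
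\end{proof}

\subsection{A closed system for the Willmore quantities}

Let $\Phi:\D\to\R^n$ be a conformal Willmore immersion. The dot product is extended bilinearly to $\C^n$. Let $\rho=\Phi_z\cdot\Phi_{\zb}=\frac12e^{2\lambda}$, and let $\ov$ and $D_z\Hv$ be the normal parts of $\Phi_{zz}$ and $\Hv_z$. Rivi\`ere's conservation law states that there is a map $\Lr:\D\to\R^n$, unique up to an additive constant, with
\begin{equation}\label{defL}
i\Lr_z=D_z\Hv+\rho^{-1}(\Hv\cdot\ov)\Phi_{\zb}.
\end{equation}
Up to a numerical factor it is the first Willmore quantity of \cite{Mar1}. We check \eqref{defL} in appendix \ref{formulas}, together with its consequence for $Z=\Lr-i\Hv$:
\begin{equation}\label{eqZ}
Z_{\zb}=i|\Hv|^2\Phi_{\zb}+\beta\,\Phi_z,\qquad\beta=2i\rho^{-1}\Hv\cdot\overline{\ov}.
\end{equation}

Let $\V=\C e_0\oplus\C^n\oplus\C e_\infty$, with its standard conjugation and Hermitian norm $|\cdot|$, and with the symmetric bilinear form
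$$\langle ae_0+x+be_\infty,\ a'e_0+x'+b'e_\infty\rangle=x\cdot x'-ab'-a'b .$$
We define two $\V$-valued maps and a skew-symmetric endomorphism $P$ of $\V$ by
\begin{equation}\label{defuv}
u=e_0+Z+\tfrac12(Z\cdot Z)e_\infty,\qquad v=\Phi_z+(\Lr\cdot\Phi_z)e_\infty,\qquad
Px=\tfrac i2\big(\langle u,x\rangle v-\langle v,x\rangle u\big).
\end{equation}
Note that $|P|\le|u||v|$. Three of the four blocks of $P$ are essentially the derivatives of $\Phi$ and of Rivi\`ere's quantities $S$ and $\vec R$. The fourth one closes the system.

\begin{prop}\label{system}
We have
\begin{equation}\label{equv}
u_{\zb}+\bar Pu=\beta v,\qquad v_{\zb}+\bar Pv=\tfrac{i\rho}2u,\qquad\langle\bar Pu,v\rangle=-i\rho|\Hv|^2,
\end{equation}
and consequently $P_{\zb}=[P,\bar P]$.
\end{prop}

\begin{proof}
Since $\Hv$ is normal, $Z\cdot\Phi_z=\Lr\cdot\Phi_z$ and $Z\cdot\Phi_{\zb}=\Lr\cdot\Phi_{\zb}$. Hence
$$\langle u,\bar v\rangle=\langle\bar u,v\rangle=0,\qquad\langle v,\bar v\rangle=\rho,\qquad\langle u,\bar u\rangle=-\tfrac12(Z-\bar Z)\cdot(Z-\bar Z)=2|\Hv|^2 .$$
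This gives $\bar Pu=-i|\Hv|^2\bar v$ and $\bar Pv=\frac{i\rho}2\bar u$. From \eqref{eqZ} and $\Phi_{z\zb}=\rho\Hv$ we find
\begin{align*}
u_{\zb}&=Z_{\zb}+(Z\cdot Z_{\zb})e_\infty=i|\Hv|^2\bar v+\beta v,\\
v_{\zb}&=\rho\Hv+(Z\cdot\Phi_z)_{\zb}\,e_\infty=\rho\big(\Hv+(\Lr\cdot\Hv)e_\infty\big)=\tfrac{i\rho}2(u-\bar u).
\end{align*}
This proves \eqref{equv}. Now $P$ is an alternating function of $(u,v)$, which we write $P=\frac i2u\wedge v$. As $\bar P$ is skew-symmetric,
$$P_{\zb}+[\bar P,P]=\tfrac i2\big((u_{\zb}+\bar Pu)\wedge v+u\wedge(v_{\zb}+\bar Pv)\big)=0 .\qedhere$$
\end{proof}

\subsection{The associated family}

Let $\mathcal A$ be the Banach algebra of Laurent series $G=\sum_{j\in\mathbb Z}G_j\zeta^j$, with coefficients in $\mathrm{End}(\V)$ and norm $\|G\|=\sum2^{|j|}|G_j|$. Fix $z_0\in\D$ and assume that $\Phi(z_0)=0$. Consider the system
\begin{equation}\label{eqF}
F_z=(1-\zeta^{-1})FP,\qquad F_{\zb}=(1-\zeta)F\bar P,\qquad F(z_0)=\mathrm{Id}.
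\end{equation}
Its integrability condition is
$$(1-\zeta^{-1})P_{\zb}-(1-\zeta)\bar P_z=(2-\zeta-\zeta^{-1})[P,\bar P],$$
which holds by proposition \ref{system}. So \eqref{eqF} has a smooth solution $F:\D\to\mathcal A$, with invertible values. Each matrix $F(z)(\zeta)$ preserves $\langle\cdot,\cdot\rangle$. It is real when $|\zeta|=1$, and it is the identity when $\zeta=1$. If $z$ is joined to $z_0$ by a path along which $\int|u||v|\,|dz|\le\ell$, then Gronwall's lemma gives
\begin{equation}\label{Fbound}
\|F(z)\|\le e^{6\ell}.
\end{equation}

The immersion can be read off $X=\partial_\zeta F|_{\zeta=1}$. Indeed $dX=P\,dz-\bar P\,d\zb$ and $Pe_\infty=-\frac i2v$. So $2iXe_\infty$ vanishes at $z_0$ and has differential $v\,dz+\bar v\,d\zb$. Hence, for some real function $S$,
\begin{equation}\label{sym}
2iXe_\infty=\Phi+Se_\infty .
\end{equation}

\section{A holomorphic representation of Willmore immersions}\label{sec3}

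The aim of this section is the following Weierstrass-type formula.

\begin{theo}\label{rep}
There exist a complex Hilbert space $\cF$, an indefinite Hermitian form $\ip\cdot\cdot$ of norm at most $1$ on $\cF$, and a bounded sesquilinear map $Q:\cF\times\cF\to\C^{n+2}$, all depending only on $n$, with the following property.

Let $\Phi:\D\to\R^n$ be a conformal Willmore immersion with $\Phi(z_0)=0$, let $\tau$ be a weight, and let $u,v$ be given by \eqref{defuv} for some choice of $\Lr$. Then there is a holomorphic map $\Xi:\D\to\cF$ such that
\begin{equation}\label{weier}
\tau=\ip\Xi\Xi,\qquad\hat\Phi=Q(\Xi,\Xi).
\end{equation}
At every point joined to $z_0$ by a path along which $\int|u||v|\,|dz|\le\ell$, we have
\begin{equation}\label{Xibound}
\|\Xi\|^2\le C(\ell)\,\tau,\qquad\|\Xi_z-(\log\tau)_z\Xi\|\le C(\ell)\,|u||v|\,\|\Xi\| .
\end{equation}
\end{theo}

\subsection{The Fock space}

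For a formal series $f=\sum_{j\in\mathbb Z}f_j\zeta^j$ with $f_j\in\V$, set
$$\|f\|^2=\sum4^{|j|}|f_j|^2,\qquad\|f\|_*^2=\sum4^{-|j|}|f_j|^2 .$$
Let $\cH=\{\|f\|<\infty\}$. We split $f=f_++f_-$ and $\cH=\cH_+\oplus\cH_-$ according to whether $j\ge0$ or $j<0$. The algebra $\mathcal A$ acts on $\cH$, with $\|Gf\|\le\|G\|\|f\|$. Define
$$\cB(f,h)=\frac1{2\pi i}\oint_{|\zeta|=1}\langle f,h\rangle\,d\zeta=\sum_j\langle f_j,h_{-1-j}\rangle,\qquad f^\sharp=\sum_j\overline{f_j}\,\zeta^{-1-j}.$$
The form $\cB$ is symmetric and vanishes on $\cH_+$ and on $\cH_-$. The conjugation $\sharp$ exchanges these two subspaces, and $f^\sharp=\zeta^{-1}\bar f$ on the unit circle. For $F=F(z)$ as in \eqref{eqF} we therefore have
\begin{equation}\label{Finv}
\cB(Ff,Fh)=\cB(f,h),\qquad(Ff)^\sharp=Ff^\sharp .
\end{equation}

Let $\cF$ be the Hilbert sum of the exterior powers $\bigwedge^m\cH_-$, $m\ge0$, and let $\mathbf 1$ be the unit of $\bigwedge^0\cH_-=\C$. For $f\in\cH$, let $\gamma(f)$ be the sum of the exterior product by $f_-$ and of the contraction with the linear form $\cB(f_+,\cdot)$. Exterior product by a vector and contraction with a linear form are bounded on $\cF$, by the norm of that vector or form. Thus $\|\gamma(f)\|\le2\|f\|$, and more precisely
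\begin{equation}\label{weak}
\|\gamma(f_+)\|\le\|f\|_*,\qquad\|\gamma((f_-)^\sharp)\|\le\|f\|_* .
\end{equation}
The usual anticommutation rules read
\begin{equation}\label{car}
\gamma(f)\gamma(h)+\gamma(h)\gamma(f)=\cB(f,h).
\end{equation}
The only vectors killed by all the $\gamma(h)$, $h\in\cH_+$, are the multiples of $\mathbf1$.

On $\cH_-$, the expression $\cB(f,h^\sharp)=\sum_{j<0}\langle f_j,\overline{h_j}\rangle$ is a Hermitian form of norm at most $1$. We extend it to $\cF$ by declaring different degrees orthogonal and setting $\ip{\mathbf1}{\mathbf1}=1$ and
$$\ip{f_1\wedge\dots\wedge f_m}{h_1\wedge\dots\wedge h_m}=\det\big(\cB(f_a,h_b^\sharp)\big).$$
Exterior powers of an operator of norm at most $1$ have norm at most $1$, so the same bound holds for this form. Expanding the determinant along a row gives
\begin{equation}\label{adj}
\ip{\gamma(f)\xi}{\xi'}=\ip\xi{\gamma(f^\sharp)\xi'}
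\end{equation}
for $f\in\cH_-$, and then for all $f\in\cH$ by Hermitian symmetry.

\subsection{Proof of theorem \ref{rep}}

For $x\in\V$, we introduce the following operators, which depend smoothly on $z$:
$$\gamma^+(x)=\gamma(Fx),\qquad\gamma^-(x)=\gamma(\zeta^{-1}Fx),\qquad\cK=\tfrac i2\gamma^-(u)\gamma^-(v),\qquad\cN=(\log\tau)_z+\cK .$$
By \eqref{Finv} and \eqref{car}, the $\gamma^-(x)$ anticommute with each other, and
\begin{equation}\label{car2}
\gamma(Fh)\gamma^-(x)+\gamma^-(x)\gamma(Fh)=\langle h_0,x\rangle\qquad\text{for }h\in\cH .
\end{equation}
It follows that
\begin{equation}\label{comm}
\gamma(Fh)\,\cN-\cN\gamma(Fh)=\gamma^-(Ph_0).
\end{equation}

\step1{A line bundle}
Let
$$\cL_z=\{\xi\in\cF:\ \gamma(F(z)h)\xi=0\ \text{ for all }h\in\cH_+\}.$$
We claim that parallel transport for the connection $d-\cN dz$ on $\D\times\cF$ preserves these spaces. Let $c(t)$ be a smooth path and let $\xi(t)$ solve $\dot\xi=\dot c\,\cN\xi$. Along the path $\dot F=F\alpha$, where $\alpha=\dot c(1-\zeta^{-1})P+\bar{\dot c}(1-\zeta)\bar P$. For $h\in\cH_+$ we have $(\alpha h)_-=-\dot c\,\zeta^{-1}Ph_0$. Define a bounded operator $J(t):\cH_+\to\cF$ by $Jh=\gamma(Fh)\xi$. By \eqref{comm},
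$$\dot Jh=J(\alpha h)_+-\dot c\,\gamma^-(Ph_0)\xi+\dot c\,\gamma(Fh)\cN\xi=J(\alpha h)_++\dot c\,\cN Jh .$$
This is a homogeneous linear equation for $J$, with bounded coefficients. So $J$ vanishes identically if it vanishes at one time, which proves the claim.

Since $\cL_{z_0}=\C\mathbf1$, every $\cL_z$ is a line. Transporting $\mathbf1$ along the segments issuing from $z_0$ shows that $\cL$ is a smooth line bundle, to which the connection restricts.

\step2{The line bundle is flat}
The curvature of the connection is $\cN_{\zb}\,dz\wedge d\zb$. From \eqref{eqF} and \eqref{equv},
$$\partial_{\zb}\,\gamma^-(u)=\beta\,\gamma^-(v)-\gamma^+(\bar Pu),\qquad\partial_{\zb}\,\gamma^-(v)=\tfrac{i\rho}2\gamma^-(u)-\gamma^+(\bar Pv).$$
As $\gamma^-(u)^2=\gamma^-(v)^2=0$, this yields
$$\cK_{\zb}=-\tfrac i2\big(\gamma^+(\bar Pu)\gamma^-(v)+\gamma^-(u)\gamma^+(\bar Pv)\big).$$
If $\xi\in\cL_z$, it is killed by every $\gamma^+(x)$. So \eqref{car2} and \eqref{equv} give
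$$\cK_{\zb}\,\xi=-\tfrac i2\langle\bar Pu,v\rangle\,\xi=-\tfrac12\rho|\Hv|^2\xi=-(\log\tau)_{z\zb}\,\xi ,$$
the last equality being the definition of a weight. Hence $\cL$ is flat. It has a parallel section $\Xi$ with $\Xi(z_0)=\sqrt{\tau(z_0)}\,\mathbf1$, that is
\begin{equation}\label{eqXi}
\Xi_{\zb}=0,\qquad\Xi_z=(\log\tau)_z\Xi+\cK\Xi .
\end{equation}
In particular $\Xi$ is holomorphic. Along any path, \eqref{eqXi} gives
$$\big|d\log(\|\Xi\|^2/\tau)\big|\le2\|\cK\|\,|dz| .$$
Since $\|\cK\|\le8\|F\|^2|u||v|$, the estimates \eqref{Xibound} follow from \eqref{Fbound}.

\step3{Recovering the weight}
Let $f,h\in\cH$. The operators $\gamma(Fh_+)$ and $\gamma((Ff_-)^\sharp)=\gamma(F(f_-)^\sharp)$ kill $\Xi$. Using \eqref{adj}, then \eqref{car},
\begin{equation}\label{two}
\ip{\gamma(Ff)\gamma(Fh)\Xi}\Xi=\ip{\gamma(Ff_+)\gamma(Fh_-)\Xi}\Xi=\cB(f_+,h_-)\ip\Xi\Xi .
\end{equation}
With $f=\zeta^{-1}u$ and $h=\zeta^{-1}v$ we obtain $\ip{\cK\Xi}\Xi=0$. By \eqref{eqXi}, the real function $\ip\Xi\Xi/\tau$ has zero $z$-derivative. It equals $1$ at $z_0$, so $\ip\Xi\Xi=\tau$.

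\step4{Recovering the immersion}
For $f,h\in\cH$ consider the sesquilinear form
$$q_{f,h}(\xi,\xi')=\ip{\big(\gamma(f)\gamma(\zeta^{-1}h)-\gamma(\zeta^{-1}f)\gamma(h)\big)\xi}{\xi'},$$
which does not depend on $\Phi$. We have the telescoping identity
\begin{equation}\label{tele}
\cB\big(f_+,(\zeta^{-1}h)_-\big)-\cB\big((\zeta^{-1}f)_+,h_-\big)=\sum_{j\ge0}\langle f_j,h_{-j}\rangle-\sum_{j\ge1}\langle f_j,h_{-j}\rangle=\langle f_0,h_0\rangle .
\end{equation}
Applying \eqref{two} and \eqref{tele} to $F^{-1}f$ and $F^{-1}h$ gives
\begin{equation}\label{qfh}
q_{f,h}(\Xi,\Xi)=\tau\,\big\langle(F^{-1}f)_0,(F^{-1}h)_0\big\rangle .
\end{equation}

We need this formula for series outside $\cH$. By \eqref{car},
$$\gamma(f)\gamma(h)=\cB(f_+,h_-)+\gamma(f_+)\gamma(h_+)+\gamma(f_-)\gamma(h_+)-\gamma(h_-)\gamma(f_+)+\gamma(f_-)\gamma(h_-).$$
Insert this in both terms of $q_{f,h}$. The scalar terms add up to $\langle f_0,h_0\rangle$ by \eqref{tele}. In the other terms, move the factors coming from $\cH_-$ onto $\xi'$ with \eqref{adj}. Then \eqref{weak} yields
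$$|q_{f,h}(\xi,\xi')|\le C\|f\|_*\|h\|_*\|\xi\|\|\xi'\| .$$
Also $|(Gf)_0|\le\|G\|\|f\|_*$ for $G\in\mathcal A$. By density, $q_{f,h}$ extends as a bounded form, and \eqref{qfh} remains true, for all $f,h$ with finite $\|\cdot\|_*$ norms.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and take
$$f=-2i\sum_{j\in\mathbb Z}j\,\zeta^{-j}e_\infty,\qquad h^a=\sum_{j\in\mathbb Z}\zeta^{-j}e_a .$$
At $\zeta=1$ we have $F^{-1}=\mathrm{Id}$ and $\partial_\zeta F^{-1}=-X$. So $(F^{-1}h^a)_0=e_a$, and $(F^{-1}f)_0=\Phi+Se_\infty$ by \eqref{sym}. Thus \eqref{qfh} becomes
$$q_{f,h^a}(\Xi,\Xi)=\tau\,\Phi\cdot e_a,\qquad q_{f,f}(\Xi,\Xi)=\tau|\Phi|^2 .$$
The theorem holds with $Q=(\ip\cdot\cdot,q_{f,h^1},\dots,q_{f,h^n},q_{f,f})$.\qed

\section{Regularity without smallness: proof of theorems \ref{analytic} and \ref{universal}}\label{sec4}

\subsection{Proof of theorem \ref{analytic}}

Here $C$ denotes constants depending only on $n$, $M$ and $r$.

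\step1{Choice of a circle}
Cut $\D\setminus\D_r$ into $\lceil M/\varepsilon_0\rceil+1$ annuli of equal width $2s$. One of them has total curvature at most $\varepsilon_0$. Let $\Gamma=\partial\D_t$ be its middle circle, so that $t\ge r+s$, and let $U$ be the $s/2$-neighborhood of $\Gamma$. Theorem \ref{eps} on the disks $B_s(z)$, $z\in\Gamma$, gives $e^{-\lambda}|\nabla^j\Phi|\le C$ on $U$ for $1\le j\le4$. In particular $|\nabla\lambda|\le C$ on $U$.

Let $z_0$ be a point where $\tau|_\Gamma$ is maximal, and set
$$\kappa=e^{\lambda(z_0)},\qquad\Psi=\frac{\Phi-\Phi(z_0)}\kappa .$$
On $U$, the conformal factor of $\Psi$ and its derivatives up to order $4$ are bounded by $C$. Choose the quantity $\Lr$ of $\Psi$ to vanish at $z_0$. Then \eqref{defL} and \eqref{defuv} give $|u|+|v|\le C$ on $\Gamma$.

\step2{Proof of \eqref{est1}}
Apply theorem \ref{rep} to $\Psi$ and $\tau$. By \eqref{Xibound}, $\|\Xi\|^2\le C\tau(z_0)$ on $\Gamma$, hence on $\D_t$ by the maximum principle. The map $Q(\Xi(z),\Xi(\bar w))$ is holomorphic in $(z,w)\in\D\times\D$ and complexifies $\hat\Psi$. Therefore
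\begin{equation}\label{Psibound}
\|\hat\Psi\|_{\omega,t}\le C\tau(z_0).
\end{equation}
This proves \eqref{est1} for $\tau$. Next, $\tau^2\nabla\Phi=\kappa\,\big(\tau\nabla(\tau\Psi)-\tau\Psi\nabla\tau\big)$, so Cauchy's estimates give
$$\|\tau^2\nabla\Phi\|_{\omega,r}\le C\kappa\,\tau(z_0)^2\le C\,|\tau^2\nabla\Phi|(z_0).$$
Finally, from $\Phi=\Phi(z_0)+\kappa\Psi$ and \eqref{Psibound},
$$\|\hat\Phi\|_{\omega,t}\le C\tau(z_0)\big(1+|\Phi(z_0)|^2+\kappa^2\big),$$
and only $\tau(z_0)\kappa^2$ remains to be bounded. By Taylor's formula there is $s_1\in(0,s/2)$, depending only on $n,M,r$, such that $|\Psi|\ge s_1/2$ on $\partial B_{s_1}(z_0)$. Since $\tau$ is subharmonic, this circle contains a point $z_1$ with $\tau(z_1)\ge\tau(z_0)$. Then
$$\tfrac14s_1^2\,\tau(z_0)\kappa^2\le\tau(z_0)|\Phi(z_1)-\Phi(z_0)|^2\le2\tau(z_1)|\Phi(z_1)|^2+2\tau(z_0)|\Phi(z_0)|^2\le4\|\hat\Phi\|_{L^\infty(\D)} .$$

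\step3{Proof of \eqref{est2}}
We may assume that $W=W(\Phi)>0$, and we have $W\le M/2$. On $U$, the Willmore equation is a linear system for the mean curvature of $\Psi$. Its principal part is $\Delta$ and its coefficients are bounded. Interior estimates give $|\Hv_\Psi|+|\nabla\Hv_\Psi|\le C\sqrt W$ on $\Gamma$.

We now apply theorem \ref{rep} to $\sqrt W\,\Psi$, with $\Lr(z_0)=0$. This dilation divides $\Hv$ and $\Lr$ by $\sqrt W$, so that $|u|\le C$ and $|v|\le C\sqrt W$ on $\Gamma$. The map
$$Y=\Xi\otimes\Xi_z-\Xi_z\otimes\Xi$$
is holomorphic with values in the Hilbert tensor product $\cF\otimes\cF$. It is unchanged if we subtract $(\log\tau)_z\Xi$ from $\Xi_z$. So \eqref{Xibound} gives $\|Y\|\le C\sqrt W\tau(z_0)$ on $\Gamma$, hence on $\D_t$. The form induced by $\ip\cdot\cdot$ on $\cF\otimes\cF$ has norm at most $1$, and
$$\ip YY=2(\tau\tau_{z\zb}-\tau_z\tau_{\zb})=\tfrac12\tau^2|\Hv|^2e^{2\lambda}.$$
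This proves \eqref{est2}.\qed

\subsection{Proof of theorem \ref{universal}}

Fix $z\in\D_r$ and let $R=(1-r)/2$. Let $\theta$ be a positive function on $(0,R]$ with a positive limit at $0$. Among the radii $R,R/2,R/4,\dots$ there is a largest one, $s$, such that $\theta(s)\le2^j\theta(s/2)$. At all larger radii of this list the opposite inequality holds, so
\begin{equation}\label{stop}
\theta(s)\le2^j\theta(s/2),\qquad\theta(s)\le(s/R)^j\theta(R).
\end{equation}
The first inequality will give estimates at scale $s$, and the second will compensate for the smallness of $s$.

\step1{Proof of \eqref{est3}}
Take $\theta(s)=\sup_{B_s(z)}\tau\cdot\sup_{B_s(z)}\tau e^\lambda$. Both factors are nondecreasing, so each of them satisfies the first inequality in \eqref{stop}. By lemma \ref{doubling}, hypothesis \eqref{HM} holds on $B_{s/2}(z)$, after rescaling, with $M=C(j)$. Theorem \ref{analytic} and Cauchy's estimates give, for $0\le l\le j$,
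$$|\nabla^l(\tau^2\nabla\Phi)(z)|\le Cs^{-l}\theta(s)\le CR^{-l}\theta(R).$$
Since $\tau$ and $\tau e^\lambda$ are subharmonic, $\theta(R)\le CR^{-4}\|\tau\|_{L^1(\D)}\|\tau\nabla\Phi\|_{L^1(\D)}$.

\step2{An estimate below $4\pi$}
Suppose that $W=W(\Phi)\le4\pi-\delta$ and that $\int_\D e^\lambda=1\le\Lambda\int_{\D_{1/2}}e^\lambda$. We claim that
\begin{equation}\label{claim}
|\nabla^{l+1}\Phi(0)|\le C(n,l,\delta,\Lambda)\qquad\text{for all }l\ge0 .
\end{equation}
Let $\tau$ be the Green weight. As in the inequality of H. Brezis and F. Merle \cite{BM}, Jensen's inequality in \eqref{green} gives, if $W>0$,
$$\frac1{\tau(z)}\le\frac1W\int_\D\Big(\frac2{|z-w|}\Big)^{W/2\pi}|\Hv|^2\dv_g(w).$$
So $\int_\D\tau^{-1}\le C(\delta)$, which is also true if $W=0$. Consequently $\sup_{\D_{1/2}}\tau$ and $\sup_{\D_{1/2}}\tau e^\lambda$ are bounded from below. On the other hand $\tau\le1$, and $\tau e^\lambda\le C$ on $\D_{3/4}$ by the mean value inequality. Lemma \ref{doubling} gives \eqref{HM} on $\D_{2/3}$, and theorem \ref{analytic} then gives
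$$\|\tau\|_{\omega,3/5}+\|\tau^2\nabla\Phi\|_{\omega,3/5}\le C(n,\delta,\Lambda).$$

It remains to bound $\tau(0)$ from below. Suppose that $\tau_k(0)\to0$ along a sequence of such immersions. A subsequence of $\tau_k$ converges on $\D_{3/5}$ to a real-analytic function which vanishes at $0$ but not identically. By lemma \ref{zeros}, $\liminf W(\Phi_k)\ge4\pi$, a contradiction. This proves \eqref{claim}.

\step3{Proof of \eqref{est4}}
Let $\theta(s)$ be the average of $e^\lambda$ on $B_s(z)$, and choose $s$ as in \eqref{stop}. After rescaling and dilating, \eqref{claim} applies on $B_s(z)$ with $\Lambda=2^{j+2}$. For $0\le l\le j$ it gives
$$|\nabla^{l+1}\Phi(z)|\le Cs^{-l}\theta(s)\le CR^{-l}\theta(R)\le CR^{-l-2}\|\nabla\Phi\|_{L^1(\D)} .\eqno\qed$$

\subsection{Charts of closed surfaces}

On a closed surface, hypothesis \eqref{HM} is automatic. P. Laurain and T. Rivi\`ere \cite{LR0} proved this in a suitable atlas, with a constant depending on the genus. Weights give a short proof, valid in every chart and uniform in the genus and the conformal class.

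\begin{prop}\label{chart}
Let $\Phi:\Sigma\to\R^n$ be an immersion of a closed surface with $W(\Phi)\le M$, and let $\phi:\D\to\Sigma$ be an injective conformal chart. If $\lambda$ is the conformal factor of $\Phi\circ\phi$ and $r<1$, then
$$E(\Phi\circ\phi|_{\D_r})+\|\nabla\lambda\|_{L^{2,\infty}(\D_r)}\le C(M,r).$$
\end{prop}

\begin{proof}
We write $\Phi$ for $\Phi\circ\phi$ on $\D$, and set $f=(2\Phi,|\Phi|^2-1)/(1+|\Phi|^2)$, a map from $\D$ to $\mathbb S^n$. By Hersch's lemma \cite{Her,LY}, any finite measure without atoms on $\mathbb S^n$ can be given zero center of mass by a M\"obius transformation. Such a transformation is a similarity of $\R^n$ followed by a rotation of $\mathbb S^n$. The statement being invariant under similarities, we may assume that $\int_{\D_{1/2}}f\,dx\,dy=0$.

The right-hand side of \eqref{sub2} is the density of the measure
$$\nu=\big(|\Hv|^2+\Delta_g\log(1+|\Phi|^2)\big)\dv_g\ge0,$$
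whose total mass on $\Sigma$ is $W(\Phi)\le M$. Let $\log\sigma$ be the Green potential of $\nu$ on $\D$, as in \eqref{green}. Then $\sigma\le1$, $\|\log\sigma\|_{L^1}\le M/4$, and $\tau=\sigma/(1+|\Phi|^2)\le1$ is a weight. We have $\tau e^\lambda=\sigma\varphi$, where
$$\varphi=\frac{e^\lambda}{1+|\Phi|^2}=\frac{|\nabla f|}{2\sqrt2},\qquad\int_\D\varphi^2\le\frac M4\quad\text{by \eqref{sub2}}.$$
So the subharmonic function $\tau e^\lambda$ is locally bounded in terms of $M$. Since $|f|=1$ and $f$ has zero average on $\D_{1/2}$, Poincar\'e's inequality bounds $\int_{\D_{1/2}}\varphi$ from below. Looking at the last coordinate of $f$, the average of $(1+|\Phi|^2)^{-1}$ on $\D_{1/2}$ is $1/2$. Lemma \ref{lower} now bounds $\sup_{\D_{1/2}}\tau e^\lambda$ and $\sup_{\D_{1/2}}\tau$ from below, and lemma \ref{doubling} on a disk slightly larger than $\D_r\cup\D_{1/2}$ concludes the proof.
\end{proof}

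\section{Arbitrary bubbling: proof of theorem \ref{main}}\label{sec5}

We begin with an elementary fact on blow-ups.

\begin{lem}\label{taylor}
Let $f_k\to f$ smoothly near $p$, where $f$ has finite vanishing order $d$ at $p$. Let $z_k\to p$ and $r_k\to0$. Then there are $b_k>0$ such that a subsequence of $f_k(z_k+r_k\,\cdot)/b_k$ converges in $C^\infty_\loc(\C)$ to a nonzero polynomial of degree at most $d$.
\end{lem}

\begin{proof}
Take $b_k=\sum_{l\le d}r_k^l|\nabla^lf_k(z_k)|$, so that $b_k\ge c\,r_k^d$ for large $k$. The $d$-jets at $0$ of the rescaled maps have norm $1$. Their derivatives of order $l>d$ are $O(r_k^{l-d})$ on compact sets.
\end{proof}

We now prove theorem \ref{main}.

\step1{Convergence of the lifts}
Since $\tau_k\le1$, the subharmonic functions $\tau_ke^{\lambda_k}$ and $\tau_k(1+|\Phi_k|^2)$ are bounded in $L^1_\loc(\D\setminus\{0\})$. By the mean value inequality and the maximum principle, they are bounded in $L^\infty_\loc(\D)$.

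Choose a disk $B\Subset\D\setminus\{0\}$ on which $\Phi_\infty$ is not constant. Then $e^{\lambda_k}$ is bounded in $L^2(B)$ and $\liminf\int_Be^{\lambda_k}>0$. By \eqref{greenbound} and lemma \ref{lower}, $\sup_B\tau_k$ and $\sup_B\tau_ke^{\lambda_k}$ are bounded from below for large $k$. Lemma \ref{doubling} therefore gives \eqref{HM} on every disk $\D_R$, $R<1$, with a constant independent of $k$.

By theorem \ref{analytic}, $\|\hat\Phi_k\|_{\omega,r}$ is bounded for every $r<1$. By Montel's theorem, a subsequence of $\hat\Phi_k$ converges in $C^\omega(\D)$. Call $\tau_\infty$ the first component of the limit; it is not identically zero on $B$. As $\Phi_k\to\Phi_\infty$ in $L^2_\loc(\D\setminus\{0\})$, the limit is $\tau_\infty(1,\Phi_\infty,|\Phi_\infty|^2)$.

\step2{The concentrated energy}
By lemma \ref{zeros}, $|\Hv_k|^2\dv_{g_k}\rightharpoonup\Delta\log\tau_\infty$. This measure has mass at most $M$, has mass $4\pi m_p$ at each point $p$, and has a smooth density away from the zeros of $\tau_\infty$. This proves (a) and the bound on the number of zeros.

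\step3{The bubbles}
Let $z_k\to p$, $r_k\to0$ and $a_k\in\R^n$. Up to a subsequence, $(a_k,1)/(1+|a_k|)\to(a,b)\ne0$. Then
\begin{equation}\label{num}
\frac{\tau_k(\Phi_k-a_k)}{1+|a_k|}\longrightarrow\tau_\infty(b\,\Phi_\infty-a)\qquad\text{in }C^\omega(\D).
\end{equation}
The limit is not identically zero, because $\Phi_\infty$ is not constant. It thus has finite order at $p$. Applying lemma \ref{taylor} to \eqref{num} and to $\tau_k$, we find, along a subsequence,
\begin{equation}\label{ratio}
\Phi_k(z_k+r_k\,\cdot)-a_k=\kappa_k\frac{N_k}{T_k},\qquad\kappa_k>0 .
\end{equation}
Here $T_k$ is a positive multiple of $\tau_k(z_k+r_k\,\cdot)$, and $N_k$, $T_k$ converge in $C^\infty_\loc(\C)$ to nonzero polynomials $N$, $T$ with $\deg T\le2m_p$. If \eqref{ratio} converges almost everywhere after division by $c_k$, then $\kappa_k/c_k$ converges and the limit is a multiple of $N/T$. This proves (b).

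\step4{Proof of (c)}
If $m_p=0$, we can divide by $\tau_k^\C$ near $(p,\bar p)$. The complexifications of the $\Phi_k$ converge uniformly there, and so $\Phi_k$ converges smoothly near $p$.

Suppose next that $\Phi_k$ converges smoothly near $p$. In \eqref{num} the smooth map $b\,\Phi_\infty-a$ has finite order at $p$, since its product with $\tau_\infty$ does. Lemma \ref{taylor} then applies directly to $(\Phi_k-a_k)/(1+|a_k|)$. So each bubble at $p$ is a multiple of a polynomial map which is a smooth limit of conformal maps. Such a map is harmonic by lemma \ref{poly}.

Suppose finally that $m_p>0$. We construct a bubble which is not harmonic. Take a closed disk centered at $p$ and containing no other zero of $\tau_\infty$, and let $z_k$ minimize $\tau_k$ on it. Then $z_k\to p$ and $\tau_k(z_k)\to0$. Choose $r_k$ so that
$$\max_{\overline{B_{r_k}(z_k)}}\tau_k=2\tau_k(z_k).$$
Since $p$ is an isolated zero of $\tau_\infty$, such radii exist for large $k$ and tend to $0$. Use \eqref{ratio} with $a_k=\Phi_k(z_k)$. By construction $T\ge T(0)$ on $\C$ and $\max_{\overline\D}T=2T(0)$. As $T\not\equiv0$, it is positive and not constant. Hence $N_k/T_k$ converges in $C^\infty_\loc(\C)$ to the bubble $\Psi=N/T$, which is not constant because $N(0)=0$ and $N\not\equiv0$.

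The equation defining a weight can be written $2|\nabla\Phi|^2\Delta\log\tau=|\Delta\Phi|^2$. It passes to the limit:
$$2|\nabla\Psi|^2\Delta\log T=|\Delta\Psi|^2 .$$
If $\Psi$ were harmonic, $\log T$ would be harmonic on $\C$ and bounded from below, hence constant. So $\Psi$ is not harmonic, and the three properties in (c) are equivalent.\qed

\begin{remark}
The maps $\tau_k^2\nabla\Phi_k$ also converge in $C^\omega(\D)$. By \eqref{sub1} and lemma \ref{zeros}, the total curvature concentrated at $p$ is $4\pi$ times the vanishing order of $\tau_\infty^2\nabla\Phi_\infty$ at $p$.
\end{remark}

\begin{proof}[Proof of corollary \ref{closed}]
Around any point of $\Sigma$, choose injective isothermal charts $\phi_k$ for $h_k$ which converge smoothly on $\overline\D$ to a chart for $h$. Let $\psi_k$ vanish on $\partial\D$ and solve
$$\Delta\psi_k\,dx\,dy=\frac{W(\Phi_k)}{\mathrm{vol}_{h_k}(\Sigma)}\,\phi_k^*\dv_{h_k}.$$
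Up to a subsequence, $\psi_k$ converges smoothly. The function $e^{\psi_k}\,\tau_k\circ\phi_k$ is a weight of $\Phi_k\circ\phi_k$, and the corresponding lift is uniformly bounded. By proposition \ref{chart} and theorem \ref{analytic}, it subconverges in $C^\omega(\D)$. A finite covering gives the convergence in $C^\infty(\Sigma)$.

The limit $\sigma_\infty$ of $\tau_k(1+|\Phi_k|^2)$ has maximum $1$, and in each chart it is real-analytic up to a positive smooth factor. As $\Sigma$ is connected, it vanishes identically in no chart. By \eqref{sub2} and lemma \ref{zeros}, the measures $\nu_k$ from the proof of proposition \ref{chart} concentrate a mass of at least $4\pi$ at each zero of $\sigma_\infty$. Their total mass is at most $M$, which bounds the number of zeros.
\end{proof}

\appendix
\section{Appendix}

\subsection{Formulas for a conformal immersion}\label{formulas}

Let $D$ be the normal connection. We have $\Phi_{z\zb}=\rho\Hv$ and $(\rho^{-1}\Phi_z)_z=\rho^{-1}\ov$. Every normal field $\vec N$ satisfies
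\begin{equation}\label{wein}
\vec N_z=D_z\vec N-(\vec N\cdot\Hv)\Phi_z-\rho^{-1}(\vec N\cdot\ov)\Phi_{\zb},
\end{equation}
and the Codazzi equation reads $D_{\zb}\ov=\rho D_z\Hv$. Call $\vec T$ the right-hand side of \eqref{defL}. These formulas give
$$\vec T_{\zb}=D_{\zb}D_z\Hv+\rho^{-1}(\Hv\cdot\ov)\overline{\ov}+\rho^{-1}\Big((D_{\zb}\Hv\cdot\ov)\Phi_{\zb}-(D_z\Hv\cdot\overline{\ov})\Phi_z\Big).$$
The last term is purely imaginary. With $\Delta_D$ the normal Laplacian of $g$ and $\Ar_{ab}$ the components of $\Ar$ in an orthonormal frame, we obtain
$$4e^{-2\lambda}\,\mathrm{Re}\,\vec T_{\zb}=\Delta_D\Hv+\sum_{a,b}(\Hv\cdot\Ar_{ab})\Ar_{ab}.$$
The vanishing of the right-hand side is the Willmore equation. It is thus equivalent to the closedness of the real form $\mathrm{Re}(-i\vec T\,dz)$, that is, to the existence of $\Lr$. Conjugating \eqref{defL} and \eqref{wein} gives
$$\Lr_{\zb}=iD_{\zb}\Hv+i\rho^{-1}(\Hv\cdot\overline{\ov})\Phi_z,\qquad\Hv_{\zb}=D_{\zb}\Hv-|\Hv|^2\Phi_{\zb}-\rho^{-1}(\Hv\cdot\overline{\ov})\Phi_z ,$$
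and \eqref{eqZ} follows.

\subsection{Conformal polynomial maps}

The next lemma is due to D. P\'erez Fern\'andez \cite{PF}. We include a short proof.

\begin{lem}\label{poly}
A map $\Psi:\C\to\R^n$ which is polynomial in $(z,\zb)$ and satisfies $\Psi_z\cdot\Psi_z=0$ is harmonic.
\end{lem}

\begin{proof}
In polar coordinates $\Psi=\sum_l\psi_l(r)e^{il\vartheta}$, where $\psi_l$ is a polynomial divisible by $r^{|l|}$. Integrating $|r\Psi_r|^2=|\Psi_\vartheta|^2$ over circles gives
$$\sum_l\big(|r\psi_l'|^2-l^2|\psi_l|^2\big)=0 .$$
The term of index $l$ vanishes if $\psi_l$ is a constant times $r^{|l|}$. Otherwise $\deg\psi_l>|l|$, and the term is positive for large $r$. So only the first case occurs.
\end{proof}

\subsection{Examples}

\begin{ex}[The exponents and the threshold]\label{exsphere}
The round sphere
$$\Phi_\varepsilon(z)=\frac{(z,\varepsilon)}{|z|^2+\varepsilon^2}\in\C\times\R$$
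has the weight $\tau_\varepsilon=|z|^2+\varepsilon^2$, the lift $(\tau_\varepsilon,z,\varepsilon,1)$, and conformal factor $e^\lambda=1/\tau_\varepsilon$. On $\D$ its energy is $4\pi/(1+\varepsilon^2)<4\pi$. At the origin $e^\lambda=\varepsilon^{-2}$, whereas $\|\nabla\Phi_\varepsilon\|_{L^1}=O(|\log\varepsilon|)$. So \eqref{est4} fails for $\delta=0$.

For $s<1$, $\tau_\varepsilon^s|\Phi_\varepsilon|^2$ is unbounded as $\varepsilon\to0$. The first component of $\tau_\varepsilon^s\,\partial_{\zb}\Phi_\varepsilon$ tends to $-z^2|z|^{2s-4}$, which is not smooth when $s<2$. So the powers of the weight in $\hat\Phi$ and in $\tau^2\nabla\Phi$ cannot be lowered.
\end{ex}

\begin{ex}[Non-minimal bubbling]\label{expoles}
Let $m\ge1$ and $q=z^m-\varepsilon$. Invert the complex curve $(z-2,\varepsilon/q)$ of $\C^2=\R^4$. As the zeros of $q$ are simple, this gives a Willmore immersion of $\D$ with values in the unit ball, together with a weight:
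$$\Phi_\varepsilon=\frac{\big(|q|^2(z-2),\ \varepsilon\bar q\big)}{\tau_\varepsilon},\qquad\tau_\varepsilon=|q|^2|z-2|^2+\varepsilon^2 .$$
As $\varepsilon\to0$, the energy $\int_{\partial\D}\partial_r\log\tau_\varepsilon$ stays bounded, and $\Phi_\varepsilon$ converges smoothly away from $0$ to the flat immersion $(1/(\zb-2),0)$. The convergence is not uniform near $0$, since $\Phi_\varepsilon$ vanishes at the zeros of $q$. The lift, however, is polynomial in $(z,\zb,\varepsilon)$, and $m_0=m$.
\end{ex}

\begin{ex}[Constant limits]\label{excone}
Let $c$ be a unit speed curve in $\mathbb S^2$, with geodesic curvature $\kappa$. The cone $e^xc(y)$ is conformal and flat, with $|\Hv|e^\lambda=|\kappa|/2$. It is Willmore when $\kappa''+\kappa+\kappa^3/2=0$. Take the solution $\kappa_k$ with $\kappa_k(0)=1/k$ and $\kappa_k'(0)=0$, so that $|\kappa_k|\le1/k$, and let
$$\Phi_k=e^{k(x-2)}c_k(ky).$$
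Then $\Phi_k\to0$ smoothly on $\D$ and $E(\Phi_k)=4W(\Phi_k)\le\pi$. The Green weights are bounded from above and from below. But $\Delta\log\tau_k=k^2\kappa_k(ky)^2/4$ has a second derivative at most $-k^2/2$ at the origin, so $\tau_k$ is unbounded in $C^4$ near $0$. Thus theorem \ref{main} fails for constant limits, and the bound on $\nabla\lambda$ cannot be dropped from theorem \ref{analytic}.
\end{ex}

\begin{ex}[The constant in \eqref{est2}]\label{exbessel}
Let $I_\nu$ and $K_\nu$ be the modified Bessel functions, and set
$$a=z^{1/2}I_{-1/6}(z^3/3),\qquad b=z^{1/2}I_{1/6}(z^3/3).$$
These are independent entire solutions of $y''=z^4y$, so they have no common zero. Their moduli are invariant under rotation by $\pi/3$, and $a(0)\ne0=b(0)$. In the sector $|\arg z|\le\pi/6$ we have $a-b=\pi^{-1}z^{1/2}K_{1/6}(z^3/3)$. The classical asymptotics (chapter VII of \cite{Wat}) then give
$$\chi:=|a|^2-|b|^2=\mathrm{Re}\big((a-b)\overline{(a+b)}\big)=O(|z|^{-2}).$$
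So $\chi\in L^2(\C)$ and $\chi(0)\neq0$. The minimal immersion $\Psi=\mathrm{Re}\int(a^2-b^2,i(a^2+b^2),2ab)\,dz$ satisfies $|e_3^\perp|e^\lambda=|\chi|$, where $e_3^\perp$ is the normal part of $e_3$.

For all but countably many $R$, the Jacobi operator of $\Psi$ has no Dirichlet kernel on $\D_R$. For such $R$ and small $t>0$, the implicit function theorem gives a normal graph over $\Psi|_{\D_R}$ which is minimal for the hyperbolic metric $(1+tx_3)^{-2}|dx|^2$. It is therefore Willmore, with $\Hv=-t\,e_3^\perp/(1+tx_3)$. It has a conformal parametrization $\Psi_t$ on $\D_R$ which tends smoothly to $\Psi$ as $t\to0$.

Let $\Phi=\Psi_t(R\,\cdot)$. As $t\to0$, its energy tends to $0$, its Green weight tends to $1$, and
$$\frac{(|\Hv|e^\lambda)(0)}{W(\Phi)^{1/2}}\longrightarrow\frac{R\,|\chi(0)|}{\|\chi\|_{L^2(\D_R)}} .$$
The limit is unbounded in $R$. So no smallness assumption on $W(\Phi)$ makes the constant in \eqref{est2} independent of $M$.
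\end{ex}

\end{document}
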